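\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\sn}{\mathbb S^{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[The dual Minkowski problem near constant density]{The range of stability in the dual Minkowski problem near constant density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex body in $\R^{n+1}$ whose $q$-th dual curvature measure has nearly constant density is nearly a ball, with a linear estimate and no symmetry assumption, when $n$ is large and $n<q\le n+(1-o(1))\sqrt{8n/\pi}$. Both ends of this range are sharp, including the constant $\sqrt{8/\pi}$. For origin-symmetric bodies the linear estimate holds for all $q\le n+3$ in every dimension $n\ge2$. As an application, we obtain existence and uniqueness in the dual Minkowski problem for densities close to $1$ in $C^\alpha$.
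\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem asks to what extent a convex body is determined by one of its geometric measures. The classical case concerns the surface area measure \cite{S14}. In the dual Brunn--Minkowski theory, the corresponding role is played by the dual curvature measures of Huang-Lutwak-Yang-Zhang \cite{HLYZ16}. Let $K\subset\R^{n+1}$ be a smooth, strictly convex body with the origin in its interior and with support function $h$. Its $q$-th dual curvature measure has density proportional to
\[
f_K=h\,|Dh|^{q-(n+1)}\det(\nabla^2h+hI),
\]
and the dual Minkowski problem is the Monge--Amp\`ere equation
\begin{equation}\label{MA}
h\,|Dh|^{q-(n+1)}\det(\nabla^2h+hI)=f\quad\text{on }\sn .
\end{equation}

Solutions are unique for $q<0$ by Zhao \cite{Z17}. For $q>0$ the question is delicate already in the isotropic case $f\equiv1$, where one asks whether the unit ball $B$ is the only solution. The planar case was treated by Liu-Lu \cite{LL22} and Li-Wan \cite{LW22}. For $q=n+1$ this is Firey's problem \cite{F74}, settled in all dimensions by Brendle-Choi-Daskalopoulos \cite{BCD17}. Among origin-symmetric bodies, uniqueness was proved for $0<q\le n+1$ by Chen-Huang-Zhao \cite{CHZ19} and Ivaki-Milman \cite{IM23}. Li-Wan \cite{LW24} extended it to
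\[
q\le n-1+2\sqrt{1+\tfrac{n+1}{n+2}},
\]
a bound below $n+1.83$. Chen-Chen-Li \cite{CCL21} showed that it fails for $q>2n+2$, where $2n+2$ is the first nonzero even eigenvalue of $-\Delta$. For $q<2n+2$ the ball is isolated among symmetric solutions; see \cite{DGL26} for a general local result.

For $f$ close to $1$, B\"or\"oczky-Chen-Liu-Saroglou \cite{BCLS25} proved uniqueness of even solutions for $0<q<n+1$, and uniqueness without symmetry for $q$ in an unspecified small neighbourhood of $n+1$. For general even data, we mention the unconditional case $0<q<n+1$ in \cite{HI26}, the proof of the logarithmic Brunn--Minkowski inequality announced in \cite{O26}, and the non-uniqueness for every $q>n+1$ in \cite{XY26}. These three results are not used below.

We study the quantitative form of the isotropic problem. Let $\sigma$ be the uniform probability measure on $\sn$, and put
\[
\eps_q(K)=\frac{\max f_K}{\min f_K}-1,\qquad \bar K=\frac{K}{\int h\,d\sigma},\qquad \delta_2(K,L)=\|h_K-h_L\|_{L^2(\sigma)}.
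\]
Our starting point is a theorem of J.~Hu.

\begin{theo}[\cite{H25}]\label{hu}
If $n-3\le q\le n+1$ and $K$ is smooth, strictly convex and origin-symmetric, then $\delta_2(\bar K,B)\le C(n)\,\eps_q(K)^{1/2}$.
\end{theo}

For $q=n+1$, Y.~Hu and Ivaki \cite{HI25} proved such an estimate without symmetry. Our main result removes the symmetry for a whole interval of indices in high dimensions, and improves the exponent.

\begin{theo}\label{main}
For every $\theta\in(0,1)$ there is $n_0(\theta)$ with the following property. Let $n\ge n_0(\theta)$ and
\[
n<q\le n+\theta\sqrt{8n/\pi}.
\]
Then every smooth, strictly convex body $K$ with the origin in its interior satisfies
\begin{equation}\label{linear}
\delta_2(\bar K,B)\le C(n,q)\,\eps_q(K).
\end{equation}
For $q=n$ one has $\delta_2(\bar K,B)\le C(n)\,\eps_q(K)^{1/4}$. In particular, for all these $q$ the unit ball is the only solution of \eqref{MA} with $f\equiv1$.
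\end{theo}

The exponent in \eqref{linear} is optimal, as is seen by perturbing $h=1$ with a spherical harmonic of degree two. The range cannot be improved either.

\begin{theo}\label{sharp}
Equation \eqref{MA} with $f\equiv1$ has a smooth, strictly convex solution $K\ne B$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\theta>1$, $n\ge n_1(\theta)$ and $q\ge n+\theta\sqrt{8n/\pi}$.
\item[(ii)] $n\ge2$ and $q>2n+2-c(n)$, for some $c(n)>0$.
\item[(iii)] $n$ is large and $n-c(n)<q<n$, for some $c(n)>0$.
\end{enumerate}
In {\rm(i)} and {\rm(ii)}, $K$ is an origin-symmetric body of revolution.
\end{theo}

Thus, with or without symmetry, uniqueness beyond $q=n+1$ breaks down at
\[
q=n+(1+o(1))\sqrt{8n/\pi},
\]
far below the value $2n+2$ suggested by linearization and by the planar case. For symmetric bodies we also have a result in every dimension.

\begin{theo}\label{even}
Let $n\ge2$ and $q\le n+3$, or let $n=1$ and $q<4$. Then \eqref{linear} holds for every smooth, strictly convex, origin-symmetric body.
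\end{theo}

This improves both the exponent and the range in Theorem \ref{hu}, as well as the range of Li-Wan for \eqref{MA}. For $n=1$ the range is optimal: uniqueness fails for $q>4$, and the linearization degenerates at $q=4$. The stability estimates have the following application.

\begin{theo}\label{appl}
Let $\alpha\in(0,1)$, and let $f$ be smooth with $\|f-1\|_{C^\alpha}\le\eps_0$, where $\eps_0=\eps_0(n,q,\alpha)>0$ is small enough.
\begin{enumerate}
\item[(i)] If $n,q$ are as in Theorem \ref{main} and $q>n$, then \eqref{MA} has exactly one smooth, strictly convex solution.
\item[(ii)] If $n,q$ are as in Theorem \ref{even}, $q\ne0$ and $f$ is even, then \eqref{MA} has exactly one smooth, strictly convex, origin-symmetric solution.
\end{enumerate}
\end{theo}

Theorem \ref{even} builds on the local Brunn--Minkowski method of \cite{IM23}, as do \cite{LW24,HI25,H25}. The proof of Theorem \ref{main} is different. A weighted Minkowski formula bounds the deviation of the principal radii from $1$ from above. An $L^1$-type Poincar\'e inequality bounds it from below, and comparing the two bounds produces the constant $\sqrt{8/\pi}$.

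We do not make $n_0$ explicit. Whether the ball is the only solution for $n\le q\le n+1$ in \emph{every} dimension, without symmetry, is left open.

Section \ref{S2} contains notation and the two basic lemmas. Theorems \ref{even} and \ref{main} are proved in Sections \ref{S3} and \ref{S4}, Theorem \ref{appl} in Section \ref{S5}, and Theorem \ref{sharp} in Section \ref{S6}.

\section{Preliminaries}\label{S2}

We refer to \cite{S14} for convex geometry. Write $N=n+1$, $s=q-N$ and $s_+=\max\{s,0\}$. Integrals and norms with no measure indicated are taken with respect to $\sigma$. Unless stated otherwise, $K$ has $C^\infty$ boundary of positive curvature and contains the origin in its interior. Its radial function is $\rho$, and $h$ is extended $1$-homogeneously. For $x\in\sn$ set
\[
X=Dh=\nabla h+hx,\qquad r=|X|,\qquad S=\frac{|\nabla h|^2}{r^2},\qquad A=\nabla^2h+hI .
\]
The eigenvalues $\lambda_1,\dots,\lambda_n>0$ of $A$ are the principal radii. We have $\nabla_\xi X=A\xi$ and $r\nabla r=A\nabla h$. The map $u=X/r$ is a diffeomorphism of $\sn$ with Jacobian $hr^{-N}\det A$, so
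\begin{equation}\label{cov}
\int_Ef_K=\int_{u(E)}\rho^q\qquad\text{for Borel }E\subset\sn.
\end{equation}
Put $\eps=\eps_q(K)$ and $\bar f=f_K/\int f_K$. Both are invariant under dilations, and $|\bar f-1|\le\eps$.

Let $R=\max h=\max r$. Then $h$ is $R$-Lipschitz, and $h\ge R\langle e,x\rangle$ for some $e\in\sn$. If $\int h=1$, it follows that $R\le C(n)$. Hence only small $\eps$ matter in the stability estimates, and $\|h-1\|_\infty$ is small whenever $\|h-1\|_1$ is.

We measure the deviation of the principal radii from $1$ by
\[
\cD=\int\sum_{i=1}^n\frac{(\lambda_i-1)^2}{\lambda_i}.
\]
If $\int h=1$, then $\int\tr A=n$, and so $\cD=\int\tr A^{-1}-n$.

We use the Blaschke--Santal\'o inequality in the form $|P|\,|P^\circ|\le|B|^2$, for convex bodies $P$ with centroid at the origin.

The first lemma is a weighted Minkowski formula; related formulas appear in \cite{LW24}.

\begin{lem}\label{mink}
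For $\varphi=c+\langle w,x\rangle$, with $c\in\R$ and $w\in\R^N$,
\begin{equation}\label{id}
c\int\bar f\,\tr A^{-1}=\int\bar f\Big[(n+sS)\frac{\varphi}{h}-s\frac{\langle\nabla h,\nabla\varphi\rangle}{r^2}\Big].
\end{equation}
In particular,
\begin{equation}\label{KW}
(n+s)\int\bar f\,\frac xh=s\int\bar f\,\frac X{r^2}.
\end{equation}
\end{lem}

\begin{proof}
The tensor $(\det A)A^{-1}$ is divergence free, and $\nabla^2\varphi+\varphi I=cI$. Hence the divergence of $r^s(\det A)A^{-1}(h\nabla\varphi-\varphi\nabla h)$ equals
\[
r^s\det A\,\Big[ch\tr A^{-1}-n\varphi+sh\frac{\langle\nabla h,\nabla\varphi\rangle}{r^2}-sS\varphi\Big].
\]
Integration gives \eqref{id}. For \eqref{KW}, take $c=0$ and use $S/h=1/h-h/r^2$.
\end{proof}

The second lemma adapts the Maurey--Pisier argument \cite{P86} to the sphere. Let $\xi$ be uniform on $\mathbb S^{n-1}$, and put $m_n=\mathbb E|\xi_1|=(1+o(1))\sqrt{2/(\pi n)}$.

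\begin{lem}\label{poin}
Let $\zeta=X-x-\int X$ and $G(v)=\sqrt{a^2v^2+b^2}-b$, where $a,b>0$. Then
\[
\int G(|\zeta|)\le\Big(\frac{\pi am_n}{2}+\frac{\pi^2a^2}{2bn}\Big)\cD .
\]
\end{lem}

\begin{proof}
Let $x,x'$ be independent with law $\sigma$, and let $d$ be their distance, so that $d\le\pi$ and $\mathbb Ed=\pi/2$. Let $\gamma$ be the shortest unit-speed geodesic from $x$ to $x'$. Given $d$ and $t\in[0,1]$, the pair $(\gamma(td),\dot\gamma(td))$ is uniform on the unit tangent bundle. The derivative of $\zeta$ along $\gamma$ is $(A-I)\dot\gamma$, and $\int\zeta=0$. Since $G$ is convex and increasing, Jensen's inequality applied twice gives
\[
\int G(|\zeta|)\le\mathbb E\,G(|\zeta(x)-\zeta(x')|)\le\int\mathbb E\,G\big(d\,|(A-I)\xi|\big),
\]
where $\xi$ is a uniform unit tangent vector independent of $d$.

The function $G(\sqrt{\,\cdot\,})$ is concave and vanishes at $0$, so it is subadditive. Moreover, $G(v)\le\min\{av,a^2v^2/(2b)\}$. In an eigenbasis of $A$ we therefore get
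\[
\mathbb E\,G\big(d|(A-I)\xi|\big)\le\sum_i\mathbb E\,G\big(d|\lambda_i-1||\xi_i|\big)\le\sum_i\min\{\alpha|\lambda_i-1|,\beta(\lambda_i-1)^2\},
\]
with $\alpha=\pi am_n/2$ and $\beta=\pi^2a^2/(2bn)$. Since $\lambda_i\le1+|\lambda_i-1|$, the $i$-th term is at most $(\alpha+\beta)(\lambda_i-1)^2/\lambda_i$.
\end{proof}

\section{Stability of the dual curvature measure: the even case}\label{S3}

In this section constants may depend on $n$ and $q$. We first show that uniform closeness to the ball implies the linear estimate.

\begin{lem}\label{local}
Let $q<2n+2$, and suppose that $q>n$ or that $K$ is origin-symmetric. There is $\tau=\tau(n,q)>0$ such that, if $\int h=1$, $\|h-1\|_\infty\le\tau$ and $\eps\le1/2$, then $\|h-1\|_{H^1}\le C\eps$.
\end{lem}

\begin{proof}
Put $v=h-1$. Then $|\nabla v|^2\le R^2-h^2\le4\tau$. By \eqref{id} with $\varphi=1$, and since $\int(1/h-1)=\int v^2/h$,
\[
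\int\bar f(\tr A^{-1}-n)=\int\bar f\Big[n\Big(\frac1h-1\Big)+\frac{sS}h\Big]\le C\big(\|v\|_{H^1}^2+\eps\|v\|_2\big).
\]
With $d_i=(\lambda_i-1)^2/\lambda_i$ we have $|\lambda_i^{-1}-1|\le d_i+\sqrt{d_i}$. So the left side is at least $\cD-\eps(\cD+\sqrt{n\cD})$, and therefore
\[
\cD\le C(\|v\|_{H^1}^2+\eps^2).
\]
Now take the logarithm of $f_K$ and use $0\le\lambda_i-1-\log\lambda_i\le d_i$. This gives
\[
\Delta v+qv=\text{const}+\log\bar f+g,\qquad\|g\|_1\le C(\|v\|_{H^1}^2+\eps^2).
\]
Let $v_1$ be the projection of $v$ onto the linear functions; it vanishes in the symmetric case. Multiply the equation by $2v_1-v$, which has mean zero and is bounded by $C\tau$, and integrate. The eigenvalues of $-\Delta$ are $0,n,2n+2,\dots$, so
\[
c\|v\|_{H^1}^2\le C\eps\|v\|_2+C\tau(\|v\|_{H^1}^2+\eps^2).
\]
The lemma follows for small $\tau$.
\end{proof}

The next inequality holds for every $K$.

\begin{lem}\label{trace}
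Let $s\le2$, $\vartheta=s_+/2$ and $c_s=(1-\vartheta)N+\vartheta(n-1)/3$. Then
\[
\int r^{-s}h\tr A\le\int r^{2-s}(n-c_sS).
\]
\end{lem}

\begin{proof}
Write $S=\sin^2\psi$ with $0\le\psi<\pi/2$. The function $\Phi_0(S)=\psi/(\sin\psi\cos\psi)$ is smooth on $[0,1)$ and satisfies
\[
\Phi_0\ge1,\qquad 2S(1-S)\Phi_0'=1-(1-2S)\Phi_0,\qquad(1-S)\Phi_0=\psi\cot\psi\le1-\frac S3 .
\]
Let $\Phi=1-\vartheta+\vartheta\Phi_0$. Write $\langle A\nabla h,\nabla h\rangle=\beta|\nabla h|^2\tr A$, with $0\le\beta\le1$. Since $\nabla S=2(1-S)\nabla\log(r/h)$, integrating the divergence of $r^{-s}\Phi(S)h\nabla h$ gives
\[
\int r^{-s}h\tr A\,\big[\Phi+\beta\big(2S(1-S)\Phi'-sS\Phi\big)\big]=\int r^{2-s}\big[(n-NS)\Phi+2S(1-S)\Phi'\big].
\]
The bracket on the left is affine in $\beta$. It equals $\Phi\ge1$ at $\beta=0$, and at $\beta=1$ it equals
\[
1-(1-\vartheta)sS+\vartheta(2-s)S\Phi_0\ge1+(2\vartheta-s)S\ge1 .
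\]
The bracket on the right equals
\[
(1-\vartheta)(n-NS)+\vartheta\big[1+(n-1)(1-S)\Phi_0\big]\le n-c_sS.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
For origin-symmetric $K$, the local Brunn--Minkowski inequality applied to the coordinates of $X$ gives
\[
n\int r^2\,h\det A\le\int h\tr A\cdot h\det A;
\]
see \cite[Lemma 3.2]{IM23}, or \cite[Lemma 3.2]{H25} with $\alpha=0$. Since $h\det A=f_Kr^{-s}$, we obtain $n\int r^{2-s}\le(1+\eps)\int r^{-s}h\tr A$. Under our hypotheses $c_s>0$, and Lemma \ref{trace} yields
\[
c_s\int r^{-s}|\nabla h|^2\le n\eps\int r^{2-s}.
\]
Dilate so that $R=1$, and let $k=\max\{-s,0\}$. Then $r^{2-s}\le1$ and $r^{-s}\ge h^k$. Thus $g=h^{1+k/2}$ satisfies $\int|\nabla g|^2\le C\eps$. It also has maximum $1$ and Lipschitz constant at most $1+k/2$. By the Poincar\'e inequality, $\|g-1\|_\infty\to0$ as $\eps\to0$, uniformly in $K$. As $q<2n+2$, Lemma \ref{local} applies to $\bar K$ when $\eps$ is small.
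\end{proof}

\section{Stability of the dual curvature measure without symmetry}\label{S4}

In this section $n$ is large, and the constants $c,C>0$ do not depend on $n$, $q$ or $K$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, uniformly in $q$ and $K$. The symbol $O_n(\eps)$ denotes a quantity bounded in absolute value by $C(n)\eps$.

We begin with a priori estimates. Their main purpose is to control the region where $h$ is small.

\begin{prop}\label{apriori}
Let $-1\le s\le2\sqrt n$, $\eps\le1/n$ and $\int h=1$. Then $R=o(\sqrt n)$ and $\int h^{-2}\le C$. Moreover, there is an absolute constant $\ell_0>0$ such that
\begin{equation}\label{bad}
\int_{\{h\le\ell_0\}}h^{-2}\le e^{-n}\|h-1\|_1^4 .
\end{equation}
\end{prop}

\begin{proof}
In Steps 1--4 we use the normalization $\int f_K=1$ instead, so that $f_K=\bar f$.

\emph{Step 1: sublevel sets.} We claim that, for $0<\ell\le1$,
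\begin{equation}\label{small}
\sigma\{h\le\ell\}\le(C\ell)^{n/(2+s_+)},\qquad\text{and}\qquad\sigma\{h\le\ell\}\le(C\ell)^{n/2}\ \text{ if }R\le n.
\end{equation}
This is a version of the usual volume bound for Monge--Amp\`ere sections. Let $P=\{w\in B:h(w)\le\ell\}$ and $p=|P|/|B|$, so that $\sigma\{h\le\ell\}\le p\le1$. Let $w_0$ be the centroid of $P$, and put $P'=(P+w_0)/2$.

If $0\ne w\in P'$ and $w'\in P$, then $w+(w'-w_0)/2\in P$. By convexity of $h$, this gives $\langle Dh(w),w'-w_0\rangle\le2\ell$. Hence
\[
Dh(w)\in M:=2\ell(P-w_0)^\circ,\qquad |M|/|B|\le(2\ell)^N/p,
\]
where the volume bound is the Blaschke--Santal\'o inequality. The set $E$ of directions of points of $P'$ has $\sigma(E)\ge2^{-N}p$, and $X(E)\subset M\cap K$. By \eqref{cov},
\begin{equation}\label{sec}
2^{-N-1}p\le\int\rho_{M\cap K}^q .
\end{equation}
If $s\le0$, H\"older's inequality bounds the right side by $(2\ell)^q/p$, and \eqref{small} follows.

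Let $s>0$. Since $P\subset B$, every width of $P$ is at least $p|B|/|B^n|\ge2p/N$, where $B^n$ is the unit ball of $\R^n$. The distance from the centroid to a supporting hyperplane is at least $1/(N+1)$ of the corresponding width. So $P-w_0\supset pN^{-2}B$, and $M\subset(2N^2/p)B$. The right side of \eqref{sec} is thus at most
\[
\min\{R,2N^2/p\}^s\,(2\ell)^N/p.
\]
Since $(2N^2)^{s/n}\le C$, this proves \eqref{small}. In particular, $\int h^{-2}\le C$, and $h\ge c$ outside a set of measure $o(1)$.

\emph{Step 2: we show that}
\begin{equation}\label{harm}
\int h^{-1}\ge1-o(1).
\end{equation}
The arithmetic-geometric mean inequality gives $\tr A^{-1}\ge n(hr^s/\bar f)^{1/n}$. By \eqref{id} with $\varphi=1$,
\begin{equation}\label{amgm}
\int h^{-1}\ge(1-o(1))\int(hr^s)^{1/n}.
\end{equation}
If $s\ge0$, then $hr^s\ge h^{1+s}$. If $s<0$ and $R\le n$, then $hr^s\ge h/n$. In both cases \eqref{harm} follows from Step 1.

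It remains to exclude the case $s<0$, $R>n$. Choose $e$ with $h\ge Rx_e$, where $x_e=\langle e,x\rangle$. On $\{x_e\ge n^{-1/2}\}$, a set of measure at least $c$, we have $hr^s\ge h/R\ge n^{-1/2}$. So $\int h^{-1}\ge c$ by \eqref{amgm}. Since $\int h^{-2}\le C$ and $\sigma\{|x_e|\le t/\sqrt n\}\le Ct$ for all $t>0$, it follows that
\[
\int|x_e|/h\ge c/\sqrt n.
\]
On the other hand, $(x_e)_+/h\le1/n$, and $|\int\bar fx_e/h|\le C/n$ by \eqref{KW}. Hence $\int|x_e|/h\le C/n$, a contradiction.

\emph{Step 3: choice of a centre.} By \eqref{harm} and $\int h^{-2}\le C$, we have $\sigma\{h\le2\}\ge c$. The coarea formula and the monotonicity of the surface area of convex bodies give
\[
|B|\int_{\{h\le2\}}r\le\int_{\{w\in B:\,h(w)\le2\}}|Dh|\,dw\le2N|B|.
\]
By the Cauchy--Schwarz inequality, $m:=\int r^{-1}\ge c/n$.

Let $E=\{r\le2/m\}$. Then $\int_Er^{-1}\ge m/2$ and $\int r^{-2}\le C$, so $\sigma(E)\ge cn^{-2}$. Also $\sigma\{r\le n^{-2}\}\le Cn^{-4}$. Hence $n^{-2}\le r\le Cn$ on a subset of $E$ of measure at least $cn^{-2}$. The body $K'=K\cap(2/m)B$ therefore satisfies
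\[
|K'|/|B|\ge\int_E\bar fr^{-s}\ge e^{-o(n)}.
\]
Let $b$ be the centroid of $K'$, and put $y=\langle b,x\rangle$. By the Blaschke--Santal\'o inequality, $\int(h-y)^{-N}\le|B|/|K'|\le e^{o(n)}$. Consequently
\begin{equation}\label{santalo}
h\ge1+y-o(1)\quad\text{outside a set of measure }o(1).
\end{equation}
Since $|b|\le2/m$, \eqref{KW} also gives $\int\bar fy/h=o(1)$.

\emph{Step 4: concentration.} By \eqref{harm} and Step 3,
\[
\int\bar f\,\frac{1+\frac32y}{h}\ge1-o(1).
\]
As $b\in K$, we have $y\le h$, so the fraction is at most $h^{-1}+\frac32$. The exceptional set in \eqref{santalo} thus contributes at most $o(1)$. Elsewhere the fraction is at most $(1+o(1))\phi(y)$, where $\phi(y)=(1+\frac32y)/(1+y)$ for $y\ge-\frac23$ and $\phi(y)=0$ otherwise.

The sum $\phi(y)+\phi(-y)$ equals $2-y^2/(1-y^2)$ for $|y|\le\frac23$, and is at most $\frac32$ otherwise. Since $y$ is odd, we conclude that $\int\min\{y^2,\frac12\}=o(1)$. By \eqref{santalo}, $h\ge1-o(1)$ outside a set of measure $o(1)$. Together with \eqref{harm} and $\int h^{-2}\le C$, this gives
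\[
\int|h^{-1}-1|=o(1).
\]
In particular, $\sigma\{x_e\ge2/R\}\le\sigma\{h\ge2\}=o(1)$, which forces $R=o(\sqrt n)$. By the Poincar\'e inequality, the variance of $h$ is at most $R^2/n=o(1)$. Hence $\int h=1+o(1)$. We may now return to the normalization $\int h=1$, keeping the bound on $\int h^{-2}$ and the second estimate in \eqref{small}.

\emph{Step 5: proof of \eqref{bad}.} Let $\ell_0\le1/4$. We may assume that $h(e')\le\ell_0$ for some $e'\in\sn$. Write $x=e'\cos\psi+x'\sin\psi$ with $x'\perp e'$.

By convexity, the average of $h$ at $x$ and at its mirror image in $e'^\perp$ is at least $h(x')\sin\psi$. Since $\int\sin\psi\ge1/2$, the mean of $h$ over the equator is at most $2$. On the cap $\{\psi\le1/8\}$ we have $h(x)\le h(e')+h(x')/8$, so the mean of $h$ over this cap is at most $1/2$. It follows that $\|h-1\|_1\ge e^{-Cn}$.

By \eqref{small}, the left side of \eqref{bad} is at most $C(C\ell_0)^{n/2-2}$. So \eqref{bad} holds if $\ell_0$ is a small enough absolute constant.
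\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may now depend on $\theta$. Assume that $\int h=1$ and that $\eps$ is small in terms of $n$. Put
\[
z=\int X,\qquad t=|z|,\qquad y=\langle z,x\rangle,\qquad\eta=h-1-y,\qquad\omega=\|\nabla\eta\|_2,\qquad U=\frac{(h-1)^2}h .
\]
Then $\zeta=X-x-z=\nabla\eta+\eta x$. Since $0=\int\zeta=N\int\eta x$, the function $\eta$ is orthogonal to the spherical harmonics of degree at most one. Also $z\in K$, so $y\le h$. We therefore have
\[
\|\eta\|_2\le\frac\omega{\sqrt n},\qquad\|\zeta\|_2\le2\omega,\qquad\eta\ge-1,\qquad|\zeta|\le2R+1=o(\sqrt n),\qquad\|h-1\|_1^2\le\int U .
\]
We also use $ct/\sqrt n\le\|y\|_p\le Ct/\sqrt n$ for $1\le p\le5$. Since $v^2\le(2+v)(\sqrt{1+v^2}-1)$, Lemma \ref{poin} with $a=b=1$ gives
\begin{equation}\label{gap}
\omega^2\le\int|\zeta|^2\le\frac{CR}{\sqrt n}\,\cD=o(1)\,\cD .
\end{equation}

Let $0\le\tau\le1$ and $\kappa=1+\tau$. Apply \eqref{id} to
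\[
\varphi=1+\kappa y=\kappa h-\tau-\kappa\eta.
\]
The integrands on both sides of \eqref{id} have $L^1$ norm at most $C(n)$; for $\tr A^{-1}$ this follows from \eqref{id} itself. So replacing $\bar f$ by $1$ costs $O_n(\eps)$. Using $\int h^{-1}=1+\int U$ and $\int\eta=0$, we obtain
\begin{equation}\label{key}
\cD+n\tau\int U=\kappa n\int\frac{\eta(h-1)}h+s\int\Big[\kappa\frac{\langle\nabla h,\nabla\eta\rangle}{r^2}-\frac{S(\tau+\kappa\eta)}h\Big]+O_n(\eps).
\end{equation}
All pointwise estimates below are made on $\{h>\ell_0\}$. On the complement, the quantities being estimated are bounded by $n^3h^{-2}$. By \eqref{bad}, the complement contributes at most
\begin{equation}\label{rest}
n^3e^{-n}\|h-1\|_1^4\le o(1)\min\Big\{\int U,\ \frac{t^4+\omega^4}n\Big\}.
\end{equation}
For any fixed $\tau>0$, Young's inequality then gives
\begin{equation}\label{first}
\kappa n\int\frac{\eta(h-1)}h\le\Big(\frac{n\tau}2+o(1)\Big)\int U+C(\tau)\,\omega^2 .
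\end{equation}

\emph{Case 1: $0\le s\le\theta\sqrt{8n/\pi}$.} Fix $\tau\in(0,1)$ with $\theta(1+\tau)<1-\tau$, and let
\[
G(v)=\sqrt{\kappa^2v^2+\tau^2/4}-\tau/2.
\]
Write $S=\sin^2\psi$, so that $|\nabla h|/r^2=h^{-1}\sin\psi\cos\psi$. The maximum over $\psi$ of $\kappa v\sin\psi\cos\psi-\frac\tau2\sin^2\psi$ is $G(v)/2$. Hence the bracket in \eqref{key} is at most
\[
\frac{G(|\zeta|)}{2h}+\frac{(\kappa|\eta|-\tau/2)_+}h\le\frac{G(|\zeta|)}{2(1-\tau)}+C|\zeta|U+C\eta^2 .
\]
Here we used $h^{-1}\le U/\tau^2$ on $\{h<1-\tau\}$. Note that $s|\zeta|=o(n)$ and $s\int\eta^2\le\omega^2$. By Lemma \ref{poin},
\[
\frac s{2(1-\tau)}\int G(|\zeta|)\le\frac{\theta\sqrt{8n/\pi}}{2(1-\tau)}\,\kappa\sqrt{\frac\pi{2n}}\,(1+o(1))\,\cD=\Big(\theta\,\frac{1+\tau}{1-\tau}+o(1)\Big)\cD .
\]
Inserting these bounds and \eqref{gap}, \eqref{rest}, \eqref{first} into \eqref{key}, we get
\[
\cD+n\int U\le C(n)\eps.
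\]
So $h$ is uniformly close to $1$, and Lemma \ref{local} gives \eqref{linear}.

\emph{Case 2: $s=-a$ with $0<a\le1$.} Take first $\tau=1$. The bracket in \eqref{key} is bounded in absolute value by $C(1+|\zeta|)/h$, whose integral is at most $C(1+\omega)$. By \eqref{first} and \eqref{gap}, we get $\cD+n\int U\le C$. Hence $\omega=o(1)$, and $\|y\|_1\le\|h-1\|_1+\|\eta\|_2\le C/\sqrt n$. Thus $t\le C$.

We next prove two inequalities that are incompatible unless $t$ and $\omega$ are small:
\begin{equation}\label{two}
\omega^2\le o(1)\frac{t^4}n+O_n(\eps),\qquad\frac{t^4}n\le C\omega^2+O_n(\eps).
\end{equation}

For the first, take $\tau=0$ in \eqref{key}:
\[
\cD=n\int\frac{\eta(h-1)}h+a\int\frac{S\eta}h-a\int\frac{\langle\nabla h,\nabla\eta\rangle}{r^2}+O_n(\eps).
\]
We estimate the three integrals in turn.
\begin{itemize}
\item We have $\eta(h-1)/h=\eta(h-1)-\eta U$ and $\int\eta(h-1)=\int\eta^2$. Since $\eta\ge-1$, also $-\eta U\le C(|\eta|y^2+\eta^2)$.
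\item We have $S\le\min\{1,C|\nabla h|^2\}\le C(t^2+|\nabla\eta|)$, so $S\eta/h\le C|\eta|(t^2+|\nabla\eta|)$.
\item Put $r_0=\sqrt{1+t^2}$. Since $\nabla h=\nabla y+\nabla\eta$ and $\int\langle\nabla y,\nabla\eta\rangle=0$,
\[
-\int\frac{\langle\nabla h,\nabla\eta\rangle}{r^2}\le t\int|\nabla\eta|\,|r^{-2}-r_0^{-2}|.
\]
As $|x+z|^2=r_0^2+2y$, we have $|r^{-2}-r_0^{-2}|\le C|r-r_0|\le C(|\zeta|+|y|)$.
\end{itemize}
By the Cauchy--Schwarz inequality and \eqref{rest},
\[
\cD\le C\Big(\frac{t^2\omega}{\sqrt n}+\omega^2\Big)+o(1)\frac{t^4}n+O_n(\eps)\le C\Big(\frac{t^4}n+\omega^2\Big)+O_n(\eps).
\]
With \eqref{gap}, this gives the first inequality in \eqref{two}.

For the second, we use $\int x\det A=0$. Since $\det A$ is proportional to $\bar fr^a/h$, it gives
\begin{equation}\label{closed}
\int y\,\frac{r^a}h=O_n(\eps).
\end{equation}
For fixed $x$ let $F(Y)=|Y|^a/\langle Y,x\rangle$. Then
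\[
F(X)=\frac{r^a}h,\qquad DF(x)=(a-1)x,\qquad F(x+z)=\chi(y):=\frac{(1+t^2+2y)^{a/2}}{1+y}.
\]
We claim that
\begin{equation}\label{taylor}
\big|F(X)-\chi(y)\mathbf 1_{\{|y|\le1/4\}}-(a-1)\eta\big|\le C\big(t|\zeta|+|\zeta|^2+y^4\big).
\end{equation}
If $|y|\le1/4$ and $|\zeta|\le1/4$, this follows from Taylor's formula, because $\|D^2F\|\le C$ on the convex set $\{\langle Y,x\rangle\ge1/2,\ |Y|\le C\}$. Otherwise the left side is at most $C(1+|\zeta|)\le C(|\zeta|^2+y^4)$.

Multiply \eqref{taylor} by $|y|$ and integrate. Using $\int y\eta=0$, \eqref{closed} and \eqref{rest}, we find
\begin{equation}\label{upper}
-\int_{\{|y|\le1/4\}}y\chi(y)\le C\Big(\frac{t^2\omega}{\sqrt n}+\omega^2\Big)+o(1)\frac{t^4}n+O_n(\eps).
\end{equation}
We now use $a\le1$. For $0<y\le\min\{t,1/4\}$,
\[
\log\frac{\chi(-y)}{\chi(y)}=\artanh\frac{2y}{1+y^2}-a\artanh\frac{2y}{1+t^2}\ge\frac{2y}{1+y^2}-\frac{2y}{1+t^2}\ge cy(t^2-y^2).
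\]
Also $\chi\ge c$ on $[-1/4,1/4]$. So the left side of \eqref{upper} is at least
\[
c\int_{\{|y|\le1/4\}}y^2(t^2-y^2)\ge c\int(t^2y^2-Cy^4)\ge c'\,\frac{t^4}n .
\]
Young's inequality in \eqref{upper} now gives the second inequality in \eqref{two}.

For large $n$, \eqref{two} implies $t^4+\omega^2\le C(n)\eps$. Hence $\|h-1\|_2\le C(n)\eps^{1/4}$, which is the assertion for $q=n$. For $q>n$, Lemma \ref{local} improves it to \eqref{linear}.
\end{proof}

\section{Existence and uniqueness for densities close to one}\label{S5}

The passage from stability to uniqueness is the one used in \cite{HI25,H25}.

\begin{proof}[Proof of Theorem \ref{appl}]
Let $K$ be any solution in the stated class. By Theorem \ref{main} or Theorem \ref{even}, $\bar K$ tends to $B$ in the Hausdorff metric as $\eps_0\to0$, uniformly in $K$. By \eqref{cov} we have $\int\rho^q=\int f$. Since $q\ne0$, this fixes the scale, and $\|h-1\|_\infty\to0$.

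On a tangent hyperplane of $\sn$, the function $h$ is convex and locally uniformly close to $\sqrt{1+|w|^2}$. Its Hessian determinant lies locally between two fixed positive constants. Caffarelli's interior estimates \cite{C90a,C90b,C91} give a uniform $C^{1,\beta}$ bound. The right side of the Monge--Amp\`ere equation is then uniformly H\"older continuous, and the same theory gives a uniform $C^{2,\gamma}$ bound for some $\gamma\in(0,\alpha]$. By interpolation, $\|h-1\|_{C^{2,\gamma/2}}\to0$ as $\eps_0\to0$.

The map $h\mapsto f_K$, from $C^{2,\gamma/2}$ to $C^{\gamma/2}$, has derivative $\Delta+q$ at $h=1$. This operator is invertible if $n<q<2n+2$. It is invertible on even functions if $0\ne q<2n+2$. For small $\eps_0$, the inverse function theorem gives exactly one solution in a fixed neighbourhood of $1$, and we have shown that every solution lies in that neighbourhood. The solution is smooth by Schauder theory.
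\end{proof}

\section{Non-uniqueness for constant density}\label{S6}

As in \cite{CCL21}, we obtain solutions as critical points of the dilation invariant functional
\[
J_q(K)=\frac1q\log V_q(K)-\int\log h,\qquad V_q(K)=\int\rho^q=\frac q{N|B|}\int_K|w|^s\,dw .
\]
It vanishes at $B$ and is nondecreasing in $q$. Near the threshold we use a local maximum of $J_q$, which need not exceed the value at the ball.

Fix $e\in\sn$ and write $x_e=\langle e,x\rangle$. Let $\cR$ be the class of origin-symmetric convex bodies of revolution about $\R e$, not necessarily smooth, whose section by $e^\perp$ is the unit ball $B^n$. Put $L(K)=h(e)$. Let $Z_t=B^n\times[-t,t]\in\cR$, whose support function is $\sqrt{1-x_e^2}+t|x_e|$.

\begin{lem}\label{var}
Let $q>N$. Then $J_q$ attains its maximum on every nonempty closed subset of $\cR$. Every local maximizer of $J_q$ in $\cR$ is a dilate of a smooth, strictly convex solution of \eqref{MA} with $f\equiv1$.
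\end{lem}

\begin{proof}
For $K\in\cR$ we have $K\subset Z_L$ and $h\ge\max\{\sqrt{1-x_e^2},L|x_e|\}$. If $L\to0$, then $V_q\to0$ and $J_q\to-\infty$. If $L\to\infty$, then
\[
J_q\le\Big(\frac{1+s}q-1\Big)\log L+C(n,q)\to-\infty.
\]
The first assertion follows from Blaschke's selection theorem.

Let $K$ be a local maximizer, and let $\varphi$ be a continuous function with the symmetries of $K$. For small $t$, the Wulff shape of $he^{t\varphi}$ has a dilate in $\cR$ close to $K$, and its support function is at most $he^{t\varphi}$. By the variational formula of \cite{HLYZ16}, the derivative of $\frac1q\log V_q$ at $t=0$ along this family is the mean of $\varphi$ with respect to the $q$-th dual curvature measure of $K$. By maximality, this mean equals $\int\varphi$. Both measures have the symmetries of $K$, so the dual curvature measure is a multiple of $\sigma$.

The surface area measure of $K$ then has a density lying between two positive constants. By \cite{C90a,C91}, $h$ is of class $C^{1,\beta}$. By \cite{C90b} and Schauder theory, $K$ is smooth and strictly convex.
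\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $g$ be a standard Gaussian variable, and put $\gamma=\mathbb E|g|=\sqrt{2/\pi}$. Consider a sequence with $n\to\infty$ and $s/\sqrt n\to k>0$. For fixed $t>0$,
\[
\log V_q(Z_t)=\frac s2\log(1+t^2)+O(\log n),\qquad\sqrt n\int\log h_{Z_t}\to\gamma t .
\]
For the first formula, note that $|w|^2\le1+t^2$ on $Z_t$, while $|w|^2\ge1+t^2-O(1/n)$ on a part of relative volume at least $c/n$. The second holds because $\sqrt n\,x_e$ converges in law to $g$, with bounded moments. Therefore
\begin{equation}\label{Psi}
\sqrt n\,J_q(Z_t)\to\Psi(t):=\frac k2\log(1+t^2)-\gamma t .
\end{equation}

For $k=3$ we have $\Psi(2)>0$. By monotonicity in $q$, if $n$ is large and $s\ge3\sqrt n$, then the maximizer of $J_q$ in $\cR$ is not a ball. It remains to show that, along every sequence with $2\gamma=\sqrt{8/\pi}<k\le3$, there is eventually a local maximizer other than $B$.

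Since $\Psi'(1)=k/2-\gamma>0$, the maximum of $\Psi$ on $[1,\infty)$ is attained at some $t_*>1$, and $\Psi(t_*)>\Psi(1)$. Let $K$ maximize $J_q$ on
\[
\cR'=\{K\in\cR:V_q(K)\ge2^{s/2}\}.
\]
This set excludes $B$, and it contains $Z_{t_*}$ for large $n$. Hence
\begin{equation}\label{low}
\sqrt n\,J_q(K)\ge\Psi(t_*)-o(1).
\end{equation}
If $V_q(K)>2^{s/2}$, then $K$ is a local maximizer in $\cR$ and we are done. So suppose that $V_q(K)=2^{s/2}$ along a subsequence.

By \eqref{low}, $\int\log h\le C/\sqrt n$. Since $h\ge L|x_e|$, this gives $L\le C\sqrt n$. Let $\varrho(t)\le1$ be the radius of the section of $K$ at height $t$. Then
\[
2^{s/2}=V_q(K)\le n^C\max_{t}\varrho(t)^n(1+t^2)^{s/2}.
\]
At a maximum point $t\ge0$, write $\varrho(t)=e^{-\beta/\sqrt n}$. We obtain
\begin{equation}\label{beta}
0\le\beta\le\frac s{2\sqrt n}\log\frac{1+t^2}2+o(1).
\end{equation}
The body $K$ contains both $B^n$ and $\varrho(t)B^n\times[-t,t]$. Hence
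\[
h\ge\sqrt{1-x_e^2}\,\max\{1,\varrho(t)+t|x_e|\},
\]
and so
\[
\frac C{\sqrt n}\ge\int\log h\ge\int\log\Big(1+\big(t|x_e|-\beta/\sqrt n\big)_+\Big)-\frac Cn .
\]
Together with \eqref{beta}, this shows that $t$ and $\beta$ stay bounded. Pass to limits, still called $t$ and $\beta$. Then $t\ge1$ and $0\le\beta\le\frac k2\log\frac{1+t^2}2$. By \eqref{low} and Fatou's lemma,
\[
\Psi(t_*)\le\frac k2\log2-\mathbb E\,(t|g|-\beta)_+ .
\]
If $\beta=0$, the right side is at most $\Psi(1)<\Psi(t_*)$. If $\beta>0$, then $\mathbb E(t|g|-\beta)_+>\gamma t-\beta$, so the right side is strictly less than $\Psi(t)\le\Psi(t_*)$. Both cases are impossible, and (i) follows from Lemma \ref{var}.

(ii) Let $E=\Lambda B$ be the ellipsoid with $h_E^2=1+tQ$, where $Q=Nx_e^2-1$. A change of variables gives $V_q(E)=\det\Lambda\int h_E^{\,s}$. So
\[
2N\,J_{2N}(E)=\log\det\Lambda+\log\int(1+tQ)^{N/2}-N\int\log(1+tQ).
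\]
Let $p_j=n^j+n(-1)^j$ be the power sums of the eigenvalues of the quadratic form $Q$. Then
\[
\log\det\Lambda=-\frac{p_2t^2}4+\frac{p_3t^3}6+O(t^4),
\]
\[
\int Q=0,\qquad\int Q^2=\frac{2p_2}{N(N+2)},\qquad\int Q^3=\frac{8p_3}{N(N+2)(N+4)} .
\]
In the expansion of $J_{2N}(E)$ the quadratic terms cancel, and
\[
2N\,J_{2N}(E)=\frac{N^3t^3}{24}\int Q^3+O(t^4).
\]
For $n\ge2$ we have $p_3>0$, so $J_{2N}(E)>0$ for small $t>0$. By continuity and monotonicity in $q$, we have $J_q(E)>0$ for all $q>2N-c(n)$, with some $c(n)\in(0,1)$. A dilate of $E$ lies in $\cR$. Hence the maximizer in $\cR$ is not a ball, and Lemma \ref{var} applies.

(iii) Consider the equation $f_K=1$ on $C^{2,\alpha}$ functions invariant under rotations about $\R e$, with $q$ as a parameter. The constant $h=1$ is a solution for all $q$, with linearization $\Delta+q$. At $q=n$ the kernel is spanned by $x_e$. The $q$-derivative of the linearization maps $x_e$ to $x_e$, which is not in the range of $\Delta+n$.

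The Crandall--Rabinowitz theorem \cite{CR71} gives a continuous curve of solutions $(q(t),h_t)$ with $(q(0),h_0)=(n,1)$ and $h_t\not\equiv1$ for $t\ne0$. For small $t$ they are smooth and strictly convex. If $n$ is large, Theorem \ref{main} forces $q(t)<n$ for small $t\ne0$. By continuity, $q(t)$ takes every value in some interval $(n-c(n),n)$.
\end{proof}

\end{document}
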